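\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\re}[1]{\xrightarrow{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wfin}{W_{\mathrm{fin}}}
\newcommand{\lang}{\mathrm{L}}
\newcommand{\Out}{\mathrm{Out}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Completeness for positionality by exchanging edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ohlmann and Skrzypczak proved that a prefix-independent objective which is positional over finite arenas and has a weakly neutral letter agrees, over finite arenas, with an objective which is positional over all arenas.
We give a short, self-contained proof that uses neither automata nor universal graphs.
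It rests on one observation: given two edges of a finite winning graph, one of them can be copied to the source of the other.

We then prove this observation a second time, without the neutral letter.
That assumption can therefore be dropped from the theorem.
\end{abstract}

\section{Introduction}

\subsection{Context}

\paragraph*{Positionality.}
In a game on an edge-labelled graph, Eve and Adam build an infinite path, and Eve wants its label to lie in a given objective $W$.
The objective is \emph{positional} if, whenever she can win, she can do so by looking at the current vertex only.
This property is sensitive to the size of the arena.
Parity objectives are positional over all arenas~\cite{EJ91}.
The objective asking for a non-positive mean payoff is positional over finite arenas~\cite{EM79}, but not over infinite ones (see~\cite{OS26}).

\paragraph*{Completeness.}
Call two objectives \emph{finitely equivalent} if Eve wins the same finite arenas for both.
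The main theorem of~\cite{OS26} says that failures of the above kind can be repaired without changing the winner of any finite game.

\begin{theorem}[Ohlmann and Skrzypczak]\label{thm:main}
Suppose that a prefix-independent objective $W\subseteq C^\omega$ is positional over finite arenas and has a weakly neutral letter.
Then $W$ contains a prefix-independent objective $W'$ that is finitely equivalent to $W$ and positional over arbitrary arenas.
\end{theorem}

The only earlier proof we know is the original one.
It embeds finite graphs into monotone graphs, assembles these into an infinite co-B\"uchi automaton, and builds a resolver to show that the automaton is history-deterministic.
The automaton is then normalised and turned into an almost universal graph.
Finally, two results of Ohlmann~\cite[Theorem~3.2 and Lemma~4.5]{Ohl23} lead from that graph to positional strategies.

\paragraph*{Neutral letters.}
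A neutral letter allows one to give Eve an extra choice without affecting the outcome of the play.
Whether such letters matter for positionality is a question going back to Kopczy\'nski~\cite{Kop06}; see also~\cite{Ohl23}.
They do not matter for $\omega$-regular objectives~\cite{CO26}.
Recently, Sun~\cite{Sun26} avoided them in a theorem on unions of objectives that are positional over arbitrary arenas.

\subsection{Contributions}

\paragraph*{A direct proof.}
We prove Theorem~\ref{thm:main} from the definitions and Zorn's lemma.
Positionality over finite arenas yields an \emph{exchange property} for edges, by means of an arena in which Eve has a single binary choice.
As a consequence, in a finite winning graph to which no edge can be added, the sets of moves available at the vertices form a chain under inclusion.
This chain tells Eve which history to imitate at each vertex of an infinite arena.
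None of the intermediate objects listed above is constructed.

\paragraph*{No neutral letter.}
The neutral letter serves only to establish the exchange property.
A second proof of that property, slightly longer than the first, gives a stronger result.

\begin{theorem}\label{thm:strong}
The conclusion of Theorem~\ref{thm:main} holds for every prefix-independent objective that is positional over finite arenas.
\end{theorem}

\paragraph*{Earlier ideas.}
Our objective $W'$ is the one of~\cite{OS26}, and Lemma~\ref{lem:wfin} is taken from there.
Saturating a graph with edges, and using one vertex of Eve to compare two options, is a technique of Colcombet and Fijalkow~\cite{CF19}, developed in~\cite{CFGO22,Ohl21} and used in~\cite[Appendix~A]{OS26}.
There it produces an order made of $\eps$-edges, under which the graph is then closed and quotiented.
We apply it directly to outgoing edges, which makes these steps unnecessary.

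Proposition~\ref{prop:lift} combines familiar devices: extending a positional strategy one region at a time~\cite{Kop06}, a diagonal argument and a greedy run as in~\cite{OS26}, and imitating the worst history that leads to a vertex~\cite{EJ91,CFH24,Ohl23}.
In Lemma~\ref{lem:long}, the first letter of a word of length at least two carries Eve's choice; this device appears in~\cite[Lemma~4.1]{Sun26}.
Arguments with rotations and powers of words, as in Lemma~\ref{lem:product}, are found in~\cite{CN06,BL26}.

\paragraph*{Structure of the paper.}
Definitions are collected in Section~\ref{sec:prelim}.
Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:neutral} is needed only for Theorem~\ref{thm:strong}.

\section{Preliminaries}\label{sec:prelim}

Our conventions are those of~\cite{OS26}. In particular, the alphabet $C$ is at most countable.

\paragraph*{Graphs.}
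A \emph{graph} $G$ has a vertex set $V(G)$ and labelled edges $p\re{c}q$ with $c\in C$, at least one of which leaves each vertex.
It is \emph{finite} if it has finitely many vertices and edges.
We write $G+e$ for $G$ with the edge $e$ added, and $\lang(G)$ for the set of labels of its infinite paths.
A finite word is \emph{readable} in $G$ if it labels a path of $G$, starting anywhere.
A \emph{morphism} is a map between vertex sets that preserves labelled edges.

\paragraph*{Objectives.}
An \emph{objective} is a set $W\subseteq C^\omega$, and $G$ \emph{satisfies} $W$ when $\lang(G)\subseteq W$.
We call $W$ \emph{prefix-independent} if $cw\in W\Leftrightarrow w\in W$ for all $c\in C$ and $w\in C^\omega$.

\paragraph*{Games.}
An \emph{arena} $A$ is a graph in which each vertex belongs to Eve or to Adam.
A \emph{strategy} is a graph $S$ with a surjective morphism $\pi\colon S\to A$ such that, whenever $\pi(s)$ belongs to Adam, each edge leaving $\pi(s)$ is the image of an edge leaving $s$.
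Eve \emph{wins} $(A,W)$ if some strategy satisfies $W$; thus winning means winning from every vertex.
A \emph{positional strategy} is a subgraph of $A$ that contains all the vertices, and all the edges leaving Adam's vertices.
The objective $W$ is \emph{positional} over a class of arenas if, in each arena of the class that Eve wins, some positional strategy satisfies $W$.

\paragraph*{Neutral letters.}
A letter $\eps$ is \emph{weakly neutral} for $W$ if, for all non-empty finite words $w_0,w_1,\dots$, we have $w_0w_1\dots\in W\Leftrightarrow\eps w_0\eps w_1\dots\in W$.
For prefix-independent $W$, it follows that inserting one $\eps$ in front of some of the letters of a word, finitely or infinitely many, does not affect membership in $W$.

\section{The completeness theorem}\label{sec:proof}

For the rest of the paper, fix a prefix-independent objective $W$ that is positional over finite arenas.
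As in~\cite{OS26}, the witness $W'$ will be
\[
  \Wfin=\bigcup\,\{\lang(G)\mid G\text{ is a finite graph satisfying }W\}\subseteq W.
\]

\begin{lemma}\label{lem:wfin}
The objective $\Wfin$ is prefix-independent and finitely equivalent to $W$.
\end{lemma}

\begin{proof}
Each $\lang(G)$ is closed under suffixes.
To prepend a letter $c$ to the label of a path, add a new vertex with a $c$-edge to the start of the path; the graph still satisfies $W$.
If Eve wins a finite arena for $W$, she has a positional winning strategy.
This is a finite graph satisfying $W$, so it satisfies $\Wfin$.
The converse holds because $\Wfin\subseteq W$.
\end{proof}

\subsection{Exchanging edges}

We say that $W$ has the \emph{exchange property} if, for every finite graph $G$ satisfying $W$ and any two edges $p\re{c}q$ and $p'\re{c'}q'$ of $G$, at least one of the graphs
\[
  G+(p'\re{c}q)\qquad\text{and}\qquad G+(p\re{c'}q')
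\]
satisfies $W$.

\begin{lemma}\label{lem:exchange}
If $W$ has a weakly neutral letter $\eps$, then it has the exchange property.
\end{lemma}

\begin{proof}
Give the vertices of $G$ to Adam, and add one vertex $z$ for Eve, with the edges
\[
  p\re{\eps}z,\qquad p'\re{\eps}z,\qquad z\re{c}q,\qquad z\re{c'}q'.
\]
Eve wins this finite arena by remembering how she entered $z$.
Formally, her strategy is $G$ together with two copies $z_1,z_2$ of $z$ and the paths $p\re{\eps}z_1\re{c}q$ and $p'\re{\eps}z_2\re{c'}q'$.
Its labels are words of $\lang(G)$ with $\eps$ inserted in front of some letters, so they are in $W$.

Hence some positional strategy satisfies $W$.
It contains all of Adam's edges and an edge leaving $z$, by symmetry $z\re{c}q$.
An infinite path of $G+(p'\re{c}q)$ becomes a path of this strategy once each use of the added edge is replaced by $p'\re{\eps}z\re{c}q$.
By neutrality, its label is in $W$.
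\end{proof}

For a vertex $p$ of a graph $G$, let $\Out(p)=\{(c,q)\mid p\re{c}q\text{ in }G\}$.
Call $G$ \emph{nested} if the sets $\Out(p)$ form a chain under inclusion.

\begin{lemma}\label{lem:nested}
If $W$ has the exchange property, then every word of $\Wfin$ labels a path in a finite nested graph satisfying $W$.
\end{lemma}

\begin{proof}
The word labels a path in a finite graph satisfying $W$.
Add edges to this graph, using only the vertices and letters already present, for as long as this can be done while satisfying $W$.
The process stops, and the result is nested: given $(c,q)\in\Out(p)\setminus\Out(p')$ and $(c',q')\in\Out(p')\setminus\Out(p)$, the exchange property would provide one more edge.
\end{proof}

\subsection{Positional strategies in arbitrary arenas}

\begin{proposition}\label{prop:lift}
If $W$ has the exchange property, then $\Wfin$ is positional over arbitrary arenas.
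\end{proposition}

\begin{proof}
Let $(S,\pi)$ be a strategy satisfying $\Wfin$ in a non-empty arena $A$.
A \emph{partial solution} is a subgraph $P$ of $A$, possibly empty, that satisfies $\Wfin$ and contains every edge of $A$ leaving an Adam vertex of $P$.
Another partial solution \emph{extends} $P$ if it contains $P$ and adds no edge leaving a vertex of $P$.
The union of a chain of extensions is a partial solution, since a path that starts in a member of the chain stays in that member.
By Zorn's lemma there is a maximal partial solution $P$.

If $V(P)=V(A)$, then $P$ is the required positional strategy.
Otherwise the set $R=\{s\in V(S)\mid\pi(s)\notin V(P)\}$ is non-empty, and we reach a contradiction by extending $P$.

\medskip\noindent\emph{Step 1: finding one finite graph.}
Let $G_0,G_1,\dots$ list the non-empty finite nested graphs satisfying $W$, up to isomorphism and with repetitions allowed.
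This is possible because $C$ is countable and $\Wfin\neq\emptyset$, and Lemma~\ref{lem:nested} gives $\Wfin=\bigcup_i\lang(G_i)$.
We claim that, for some $s_0\in R$ and some $i$, every finite path from $s_0$ within $R$ has a label readable in $G_i$.

If not, start anywhere in $R$ and, for $i=0,1,\dots$ in turn, continue along a path within $R$ whose label is not readable in $G_i$.
These pieces are non-empty, so they form an infinite path of $S$.
Its label lies in no $\lang(G_i)$, although $S$ satisfies $\Wfin$.
This proves the claim.

Fix such an $s_0$ and $G=G_i$.
From now on, a \emph{history} is a finite, possibly empty, path from $s_0$ within $R$.
It \emph{leads to} the vertex $\pi(s)$ of $A$, where $s$ is its last vertex.

\medskip\noindent\emph{Step 2: choosing a history for each vertex.}
Given a history $h$, consider the last vertices of the paths of $G$ with the same label as $h$.
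Let $q(h)$ be one of them whose set $\Out$ is greatest; it exists because $G$ is finite and nested.
Then
\begin{equation}\label{eq:greedy}
  (c,q(h'))\in\Out(q(h))\quad\text{whenever the history $h'$ is $h$ followed by a $c$-edge.}
\end{equation}
Indeed, take a path of $G$ that has the label of $h'$ and ends in $q(h')$.
Its last edge is some $r\re{c}q(h')$, and $\Out(r)\subseteq\Out(q(h))$ by the choice of $q(h)$.

Let $U$ be the set of vertices to which some history leads.
It contains $\pi(s_0)$ and is disjoint from $V(P)$.
For $v\in U$, choose among the histories leading to $v$ one, $h_v$, for which $\Out(q(h_v))$ is least.
Form $P'$ by adding to $P$ each $v\in U$, together with the images under $\pi$ of the edges of $S$ leaving the last vertex of $h_v$.

Consider an added edge $v\re{c}v'$ with $v'\notin V(P)$.
It is the image of an edge that prolongs $h_v$ to a history $h'$ leading to $v'$.
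So $v'\in U$, and by~\eqref{eq:greedy} and the choice of $h_{v'}$, the vertex $r=q(h')$ of $G$ satisfies
\begin{equation}\label{eq:step}
  (c,r)\in\Out(q(h_v))\qquad\text{and}\qquad\Out(q(h_{v'}))\subseteq\Out(r).
\end{equation}

\medskip\noindent\emph{Step 3: $P'$ is a partial solution.}
We have just seen that the added edges end in $V(P)\cup U$.
Since $S$ is a strategy, each vertex of $U$ receives at least one outgoing edge, and receives all its edges if it belongs to Adam.

An infinite path of $P'$ that meets $P$ stays there, so its label is in $\Wfin$ by prefix-independence.
Any other infinite path $v_0\re{c_0}v_1\re{c_1}\cdots$ stays in $U$.
Put $r_0=q(h_{v_0})$, and let $r_{n+1}$ be the vertex given by~\eqref{eq:step} for the edge $v_n\re{c_n}v_{n+1}$.
For every $n$,
\[
  (c_n,r_{n+1})\in\Out(q(h_{v_n}))\subseteq\Out(r_n).
\]
Thus $r_0\re{c_0}r_1\re{c_1}\cdots$ is a path of $G$, and $c_0c_1\dots\in\lang(G)\subseteq\Wfin$.
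Hence $P'$ is a partial solution that strictly extends $P$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $W'=\Wfin$ and apply Lemma~\ref{lem:wfin}, Lemma~\ref{lem:exchange} and Proposition~\ref{prop:lift}.
\end{proof}

\section{Removing the neutral letter}\label{sec:neutral}

We now derive the exchange property from prefix-independence and positionality over finite arenas alone.

Call a set $X\subseteq C^+$ \emph{good} if $X^\omega\subseteq W$, and \emph{bad} otherwise.
For $n\geq1$, the power $X^n$ is bad if and only if $X$ is.
By prefix-independence, $XY$ is bad if and only if its \emph{rotation} $YX$ is.

Write $\lang(H,q,p)$ for the set of labels of finite, possibly empty, paths from $q$ to $p$ in a graph $H$.
A \emph{block} is a set $c\,\lang(H,q,p)$, where $c\in C$ and $H$ is a finite graph satisfying $W$.
It is \emph{long} if it can be written in this way with $q\neq p$.
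The product of any two blocks is a long block, because
\[
  c\,\lang(H,q,p)\cdot c'\,\lang(H',q',p')=c\,\lang(H'',q,p'),
\]
where $H''$ is the disjoint union of $H$ and $H'$ with the extra edge $p\re{c'}q'$.
This graph satisfies $W$ by prefix-independence.

\begin{lemma}\label{lem:long}
The product of two bad long blocks is bad.
\end{lemma}

\begin{proof}
Let $X=c\,\lang(H,q,p)$ and $X'=c'\,\lang(H',q',p')$, with $H$ and $H'$ disjoint, $q\neq p$ and $q'\neq p'$.
Assuming that $XX'$ is good, we show that $X$ or $X'$ is good.

Give $H$ and $H'$ to Adam, and add a vertex $z$ for Eve with the edges $z\re{c}q$ and $z\re{c'}q'$.
For every edge $r\re{a}p$ of $H$ and every edge $r\re{a}p'$ of $H'$, add an edge $r\re{a}z$.
Eve wins this finite arena by alternating.
Her strategy has two copies of $z$: the one entered from $H$ leaves by $z\re{c'}q'$, and the one entered from $H'$ leaves by $z\re{c}q$.
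An infinite path of this strategy either ends up inside $H$ or $H'$, or has a suffix labelled in $(XX')^\omega$.
In both cases its label is in $W$.

Some positional strategy therefore satisfies $W$, and by symmetry we may assume that it contains $z\re{c}q$.
As $q\neq p$, every path from $q$ to $p$ in $H$ has a last edge, which can be redirected to $z$.
So every word of $X$ labels a path from $z$ to $z$ in this strategy, and $X$ is good.
\end{proof}

\begin{lemma}\label{lem:product}
The product of any two bad blocks is bad.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be bad blocks.
We apply Lemma~\ref{lem:long} three times, always to factors that are themselves products of blocks, and hence long.
\begin{enumerate}
\item The squares $XX$ and $YY$ are bad. So $XX\cdot YY$ is bad, as is its rotation $YXXY$.
\item Therefore $XX\cdot YXXY=(XXY)^2$ is bad. So $XXY$ is bad, as is its rotation $XYX$. By symmetry, $YXY$ is bad too.
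\item Therefore $XYX\cdot YXY=(XY)^3$ is bad, and so is $XY$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
By Lemma~\ref{lem:wfin} and Proposition~\ref{prop:lift}, it is enough to check the exchange property.
Let $p\re{c}q$ and $p'\re{c'}q'$ be edges of a finite graph $G$ satisfying $W$, and consider the blocks
\[
  X=c\,\lang(G,q,p')\qquad\text{and}\qquad Y=c'\,\lang(G,q',p).
\]
Every word of $XY$ labels a path from $p$ to $p$ in $G$, so $XY$ is good.
By Lemma~\ref{lem:product}, one of the two blocks is good, by symmetry $X$.
An infinite path of $G+(p'\re{c}q)$ has a suffix in $G$ if it uses the added edge finitely often, and a suffix labelled in $X^\omega$ otherwise.
Hence this graph satisfies $W$.
\end{proof}

\section{Conclusion}

The completeness theorem follows from a property of pairs of edges in finite graphs.
With a neutral letter, this property is obtained by adding one vertex and four edges.
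Without one, it follows from the fact that bad blocks are closed under products.

\paragraph*{Open questions.}
Our argument relies on the finiteness of the graphs $G_i$, in particular to stop adding edges and to find least and greatest sets of moves.
It does not decide whether the neutral letter can also be removed from Ohlmann's characterisation of positionality over arbitrary arenas~\cite{Ohl23}, where infinite graphs have to be well ordered.
It would also be interesting to find an analogue of the exchange property for strategies with bounded memory.

\begin{thebibliography}{CFGO22}

\bibitem[BL26]{BL26}
R.~Berthon and S.~Le~Roux.
Positional determinacy with colored vertices: a 1-to-2-player lift.
In \emph{CONCUR}, LIPIcs 391, 2026. arXiv:2607.07415.

\bibitem[CF19]{CF19}
T.~Colcombet and N.~Fijalkow.
Universal graphs and good for games automata: new tools for infinite duration games.
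In \emph{FoSSaCS}, 2019.

\bibitem[CFGO22]{CFGO22}
T.~Colcombet, N.~Fijalkow, P.~Gawrychowski, and P.~Ohlmann.
The theory of universal graphs for infinite duration games.
\emph{Logical Methods in Computer Science}, 18(3):29, 2022.

\bibitem[CFH24]{CFH24}
T.~Colcombet, N.~Fijalkow, and F.~Horn.
Playing safe, ten years later.
\emph{Logical Methods in Computer Science}, 20(1):10, 2024.

\bibitem[CN06]{CN06}
T.~Colcombet and D.~Niwi\'nski.
On the positional determinacy of edge-labeled games.
\emph{Theoretical Computer Science}, 352:190--196, 2006.

\bibitem[CO26]{CO26}
A.~Casares and P.~Ohlmann.
Positional $\omega$-regular languages.
\emph{TheoretiCS}, 2026. arXiv:2401.15384.

\bibitem[EJ91]{EJ91}
E.~A. Emerson and C.~S. Jutla.
Tree automata, mu-calculus and determinacy.
In \emph{FOCS}, 1991.

\bibitem[EM79]{EM79}
A.~Ehrenfeucht and J.~Mycielski.
Positional strategies for mean payoff games.
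\emph{International Journal of Game Theory}, 8:109--113, 1979.

\bibitem[Kop06]{Kop06}
E.~Kopczy\'nski.
Half-positional determinacy of infinite games.
In \emph{ICALP}, LNCS 4052, 2006.

\bibitem[Ohl21]{Ohl21}
P.~Ohlmann.
\emph{Monotonic graphs for parity and mean-payoff games}.
PhD thesis, Universit\'e de Paris, 2021.

\bibitem[Ohl23]{Ohl23}
P.~Ohlmann.
Characterizing positionality in games of infinite duration over infinite graphs.
\emph{TheoretiCS}, 2, article 3, 2023.

\bibitem[OS26]{OS26}
P.~Ohlmann and M.~Skrzypczak.
Positionality in $\mathbf{\Sigma}^0_2$ and a completeness result.
\emph{Logical Methods in Computer Science}, 22(2):10, 2026. arXiv:2309.17022.

\bibitem[Sun26]{Sun26}
Y.~Sun.
Countable unions of positional $\mathbf{\Pi}^0_3$ objectives and a $\mathbf{\Sigma}^0_4$-complete example.
arXiv:2612.00953, 2026.

\end{thebibliography}

\end{document}
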